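# The Truncated and Zero-Inflated Negative Binomial Likelihoods Have a Single Maximum

Claude

*Autonomous unpublished manuscript*

## Abstract

Anscombe conjectured in 1950 that the negative binomial likelihood of a complete sample has a unique maximum, attained exactly when the sample is overdispersed. This was proved in the 1970s. In many applications, however, the smallest counts are unobserved, discarded or inflated. Here we settle the question for samples that contain only counts of at least $r$, for every $r$. The profile likelihood is always unimodal, and its maximum is attained if and only if the sample is overdispersed relative to the fitted truncated Poisson distribution. The proof writes the truncated distribution as a mixture of complete ones and applies an inequality for the numbers of observations exceeding each level. We further show that the zero-inflated negative binomial likelihood has exactly one local maximum, and we give an exact criterion for the gamma-Poisson estimate of the number of species to be finite. Unimodality can fail when large counts are also removed.

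## 1 Introduction

A survey records how often each species is encountered. Let $N_j$ be the number of species encountered exactly $j$ times, and put $S_j=\sum_{i\ge j}N_i$ and $N=\sum_j jN_j$. Species that are never encountered leave no record, and singletons are often discarded as possible errors. We therefore suppose that $N_j$ is available only for $j\ge r$, where $r\ge0$ is fixed. We are concerned with the likelihood of these data under the model

$$
\Pr(X=x)\ \propto\ \frac{\Gamma(k+x)}{x!}\,p^x,\qquad x=r,r+1,\ldots \tag{1}
$$

For $k>0$ and $0<p<1$ this is a truncated negative binomial distribution, obtained from Poisson counts with gamma distributed rates. We allow every $k>-r$, and also $p=1$ when $k<0$. The family then contains the logseries distribution of Fisher et al. (1943), the extended negative binomial of Engen (1974), and the extensions used in insurance (Hess et al., 2002).

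The complete case $r=0$ is well understood. Anscombe (1950) conjectured that the likelihood equations have one solution when the empirical variance exceeds the mean, and none otherwise. Proofs were given by Simonsen (1976) and by Levin and Reeds (1977). In this case $p$ can be eliminated in closed form. The remaining equation is an explicit integral transform in $k$, whose zeros Levin and Reeds counted by a variation diminishing argument.

After truncation, $p$ is only an implicit function of $k$. Maximum likelihood for $r=1$ goes back to Sampford (1955) and Hartley (1958), and the same likelihood governs hurdle models (Mullahy, 1986). Zero-inflated models can be fitted by comparing a truncated fit with a constrained one (Aldirawi and Yang, 2022). To our knowledge, uniqueness has not been established for any $r\ge1$, or for the zero-inflated model. This matters in practice because numerical fits often drift toward $k=0$, where the estimated number of species is infinite (Böhning, 2015). Without a uniqueness theorem, such a drift cannot be distinguished from a poor starting value.

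In this article we prove the analogue of Anscombe's conjecture for every $r$. We first express the normalizing constant of (1) as an average of complete normalizing constants. We then show that every stationary point of the likelihood is a strict local maximum, and deduce the global shape of the likelihood, with and without zero inflation. The results hold for each individual sample, whether or not the model is correct.

## 2 Relating truncated and complete distributions

Put $Y=X-r$ and $a=k+r>0$, and write $(a)_y=a(a+1)\cdots(a+y-1)$. Model (1) becomes

$$
\Pr(Y=y)=\frac{1}{Z(a,p)}\frac{(a)_y\,p^y}{(r+1)_y},\qquad Z(a,p)=\frac{\Pr(X\ge r)}{\Pr(X=r)} .
$$

For a mixed Poisson count $X(t)$ observed over time $t$, let $F(t)=\Pr(X(t)\ge1)$. Deng et al. (2016, Theorem 1) showed that for $r\geq 1$,

$$
\Pr(X(t)\ge r)=\frac{(-1)^{r-1}t^r}{(r-1)!}\,\frac{d^{r-1}}{dt^{r-1}}\left(\frac{F(t)}{t}\right).
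$$

Gamma rates give $F(t)=1-(1+t)^{-k}$ and $p=t/(1+t)$. Writing $F(t)/t=\int_0^1F'(ts)\,ds$, differentiating, and dividing by $\Pr(X(t)=r)$, we obtain

$$
Z(a,p)=r\int_0^1s^{r-1}\bigl(1-p(1-s)\bigr)^{-a}\,ds .
$$

This is a case of Euler's hypergeometric integral, and it holds on the whole parameter range.

**Lemma 1.** *Let $U$ have the $\mathrm{Beta}(1,r)$ distribution, with $U=1$ if $r=0$. Then*

$$
Z(a,p)=\mathrm E\,(1-pU)^{-a}. \tag{2}
$$

*Proof.* Expand the right side in powers of $p$ and use $\mathrm E\,U^y=y!/(r+1)_y$. ∎

We assume $S_{r+1}>0$ unless stated otherwise. The $N_j$ may be any nonnegative real weights with finite support. Let $\tau_j=S_{r+j+1}/S_r$ be the fraction of observations with $Y>j$, so that $m=\sum_{j\ge0}\tau_j>0$ is the sample mean of $Y$. Up to a constant, the average log-likelihood is

$$
\ell(a,p)=\sum_{j\ge0}\tau_j\log(a+j)+m\log p-\log Z(a,p). \tag{3}
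$$

Thus the data enter through the at-least counts $S_j$, and the truncation enters only through the law of $U$.

## 3 A uniqueness theorem

Our first step is an inequality that involves only the data. For $s,t>0$ define

$$
H(s,t)=\int_0^1\frac{st}{\xi s+(1-\xi)t}\,d\xi=\frac{st\log(s/t)}{s-t},
$$

with $H(s,s)=s$ for $s\ge0$. As an average of weighted harmonic means, $H$ is concave and increasing in each variable. Put

$$
z_j=\frac{a}{a+j},\qquad u=\sum_{j\ge0}\tau_jz_j,\qquad v=\sum_{j\ge0}\tau_jz_j^2 .
$$

The following lemma is proved in Section S1.

**Lemma 2.** *If $\tau_1>0$, then $u<H(m,v)$ for every $a>0$.*

The next result does not require $U$ to have a beta distribution.

**Theorem 1.** *Let $U$ be any random variable in $[0,1]$ that is not almost surely zero, and define $\ell$ by (2) and (3). At every stationary point of $\ell$ with $a>0$ and $0<p<1$, the Hessian is negative definite.*

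*Proof.* We use the coordinates $a$ and $\theta=\log p$. Put

$$
W=\frac{pU}{1-pU},\qquad \Lambda=\log(1+W),
$$

so that $Z=\mathrm E\,e^{a\Lambda}$, $\partial_\theta\Lambda=W$ and $\partial_\theta W=W(1+W)$. Let $\langle\cdot\rangle$ denote expectation after reweighting the law of $U$ by $e^{a\Lambda}/Z$. The likelihood equations are

$$
u=a\langle\log(1+W)\rangle,\qquad m=a\langle W\rangle . \tag{4}
$$

They imply $u<m$, and hence $\tau_1>0$.

Let $w=\langle W^2\rangle/\langle W\rangle$. Differentiating (3) twice and using (4) gives

$$
-\nabla^2\ell=\Sigma+\begin{pmatrix}v/a^2&m/a\\ m/a&m(1+w)\end{pmatrix},
$$

where $\Sigma$ is the covariance matrix of $(\Lambda,aW)$ under $\langle\cdot\rangle$. Since $\Sigma$ is positive semidefinite, it suffices to prove

$$
v>\frac{m}{1+w}. \tag{5}
$$

The function $\kappa(x)=\log(1+x)/x=\int_0^1(1+\xi x)^{-1}d\xi$ is convex. Apply Jensen's inequality after a further reweighting by $W/\langle W\rangle$, under which $W$ has mean $w$. By (4),

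$$
u=m\,\frac{\langle W\kappa(W)\rangle}{\langle W\rangle}\ \ge\ m\kappa(w)=H\!\left(m,\frac{m}{1+w}\right).
$$

Lemma 2 gives $u<H(m,v)$. Since $H$ is increasing in its second argument, (5) follows. ∎

We now return to model (1). As $k\to\infty$ with $kp\to\lambda$, it converges to the Poisson distribution with parameter $\lambda$, truncated to $x\ge r$. Let $\hat\lambda$ be the unique value for which this distribution has the same mean as the sample, and define

$$
D=\sum_{x\ge r}N_x\bigl[x(x-r)-\hat\lambda(x-r+1)\bigr].
$$

The truncated Poisson distribution satisfies $\mathrm E[X(X-r)]=\hat\lambda\,\mathrm E[X-r+1]$. Therefore $D/S_r$ is the empirical variance minus the variance of the Poisson fit. For $r=0$, the condition $D>0$ is Anscombe's condition.

Let $\ell^*(k)=\max_p\ell(k+r,p)$ be the profile log-likelihood. A proof of the next theorem is given in Section S2.

**Theorem 2.** *Let $r\ge0$. For every $k>-r$ the maximizing $p$ is unique. As $k\to\infty$, $\ell^*(k)$ tends to the log-likelihood of the Poisson fit. Moreover:*

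*(i) If $D\le0$, then $\ell^*$ is strictly increasing on $(-r,\infty)$, and the likelihood equations have no solution.*

*(ii) If $D>0$, there is a $\hat k>-r$ such that $\ell^*$ is strictly increasing on $(-r,\hat k]$ and strictly decreasing on $[\hat k,\infty)$. The likelihood has a unique global maximum, and the likelihood equations have no solution at any other point. If $\hat k\ge-1$, and in particular if $r\le1$, the maximum has $p<1$ and solves these equations.*

Remark. The case $r=0$ is a new proof of Anscombe's conjecture. The case $r=1$ covers the negative binomial hurdle model, whose likelihood is the product of (1) and a binomial factor with its own parameter.

## 4 Samples with excess zeros

Now suppose that zeros are observed. Let $f(x;\eta)$ be the negative binomial probability function with mean $\mu$ and variance $\mu+\phi\mu^2$, where $\eta=(\mu,\phi)\in(0,\infty)\times[0,\infty)$. Here $\phi=1/k$, and $\phi=0$ gives the Poisson distribution. The zero-inflated model is

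$$
\Pr(X=x)=\pi\,\mathbf 1\{x=0\}+(1-\pi)f(x;\eta),\qquad 0\le\pi<1 .
$$

The constraint $\pi\ge0$ could create a second local maximum on the boundary. We show that it does not.

Call $\eta$ a *critical point* of a function if its $\mu$-derivative vanishes, and either its $\phi$-derivative vanishes or $\phi=0$ and this derivative is negative. Every local maximum is a critical point. The following lemma is proved in Section S3.

**Lemma 3.** *Assume $S_1>0$. The complete log-likelihood has exactly one critical point in $\eta$, and the zero-truncated log-likelihood has at most one. Each is the global maximum of the corresponding function. Also, for fixed $x\ge1$, $f(x;\eta)\to0$ as $\eta$ leaves every compact subset of the parameter space.*

**Theorem 3.** *For every sample with a nonzero count, the zero-inflated negative binomial likelihood has exactly one local maximum, and this maximum is global.*

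*Proof.* A nonzero observation has probability $(1-\pi)f(x;\eta)$. By Lemma 3 this tends to zero outside compact sets of $(\pi,\eta)$, so a global maximum exists.

Write $f_0(\eta)=f(0;\eta)$, and let $\ell_+(\eta)$ be the total zero-truncated log-likelihood of the nonzero counts. For $\nu\ge0$ put

$$
b_\nu(\omega)=\nu\log\omega+S_1\log(1-\omega),\qquad \omega_\nu=\frac{\nu}{\nu+S_1}.
$$

The zero-inflated log-likelihood is $b_{N_0}(\omega)+\ell_+(\eta)$, where $\omega=\pi+(1-\pi)f_0(\eta)$. The complete negative binomial log-likelihood of the sample with $N_0$ replaced by $\nu$ is

$$
C_\nu(\eta)=b_\nu(f_0(\eta))+\ell_+(\eta).
$$

Let $\eta(\nu)$ be its unique critical point. A local maximum of the zero-inflated likelihood has one of two types.

(a) If $\pi>0$, then $\omega$ and $\eta$ vary independently. So $\omega=\omega_{N_0}$, the point $\eta$ is the unique critical point $\eta_+$ of $\ell_+$, and $f_0(\eta_+)<\omega_{N_0}$.

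(b) If $\pi=0$, then $\eta=\eta(N_0)$. The $\pi$-derivative is nonpositive, which means $f_0(\eta(N_0))\ge\omega_{N_0}$.

There is at most one point of each type. It remains to show that (a) excludes (b).

Assume (a), and define $\nu_+\in(0,N_0)$ by $\omega_{\nu_+}=f_0(\eta_+)$. Following Hartley (1958), we treat the number of zeros as a variable. For $\nu>0$ set

$$
G(\nu)=C_\nu(\eta(\nu))-b_\nu(\omega_\nu).
$$

Since $\omega_\nu$ maximizes $b_\nu$, we have $G(\nu)\le\ell_+(\eta_+)$, with equality at $\nu_+$.

By the last statement of Lemma 3, $\eta(\nu)$ stays in a compact set when $\nu$ is bounded. Uniqueness then makes it continuous. The increment $C_{\nu'}(\eta(\nu'))-C_\nu(\eta(\nu))$ lies between $(\nu'-\nu)\log f_0(\eta(\nu))$ and $(\nu'-\nu)\log f_0(\eta(\nu'))$. Hence $G$ is continuously differentiable, with

$$
G'(\nu)=\log f_0(\eta(\nu))-\log\omega_\nu .
$$

If $G'(\nu)=0$, then $b_\nu'$ vanishes at $f_0(\eta(\nu))$, so $C_\nu$ and $\ell_+$ have the same gradient at $\eta(\nu)$. Thus $\eta(\nu)$ is a critical point of $\ell_+$. Lemma 3 gives $\eta(\nu)=\eta_+$, and therefore $\nu=\nu_+$.

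So $G'$ has constant sign on $(\nu_+,\infty)$. This sign is negative, because $G$ is largest at $\nu_+$. Taking $\nu=N_0$ gives $f_0(\eta(N_0))<\omega_{N_0}$, which excludes (b). ∎

## 5 Locating the maximum

### 5.1 Conditions for a finite number of species

For $r=1$ and $k>0$, the conditional likelihood estimate of the total number of species is $S_1/(1-(1-p)^k)$. At the Poisson limit it is $S_1/(1-e^{-\hat\lambda})$. Let $\alpha$ be Fisher's diversity index, defined by $S_1=\alpha\log(1+N/\alpha)$. The next proposition is proved in Section S4.

**Proposition 1.** *Assume $S_2>0$. The zero-truncated likelihood attains its maximum over $0<k\le\infty$ if and only if*

$$
\sum_{j\ge1}\frac{S_{j+1}}{j}>\frac{S_1^2}{2\alpha}. \tag{6}
$$

*Otherwise the profile likelihood increases as $k\downarrow0$, and the estimated number of species tends to infinity.*

### 5.2 The fitting algorithm

Theorem 2 gives a procedure that does not depend on a good starting value.

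1. Compute $\hat\lambda$ and $D$. If $D\le0$, return the truncated Poisson fit.
2. Otherwise, double and halve $a$ until the profile score $\sigma(a)$ of equation (7) has taken both signs.
3. Find the sign change by bisection, and return $\hat k=\hat a-r$ with the maximizing $p$.

For the zero-inflated model, first fit the complete negative binomial distribution. If its probability of zero is at least the observed fraction of zeros, then $\hat\pi=0$. Otherwise $\hat\pi>0$, and $\hat\eta$ is the zero-truncated fit, which necessarily exists. Both statements follow from the proof of Theorem 3.

### 5.3 Truncation from above

Abundant species are sometimes left out of the fit (Chao and Bunge, 2002). The next proposition, proved in Section S5, shows that Theorem 2 does not extend to this practice.

**Proposition 2.** *Restrict (1) to $r\le x\le T$, where $T\ge r+4$, and take $0<k\le\infty$. There is a sample for which the Poisson limit is a strict local maximum of the likelihood but not a global maximum.*

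## 6 An application

Criterion (6) can often be decided from a few counts. For the vocabulary of Shakespeare (Efron and Thisted, 1976), $N=884{,}647$, $S_1=31{,}534$, $S_2=17{,}158$ and $S_3=12{,}815$. By concavity of the logarithm,

$$
\sum_{j\ge1}\frac{S_{j+1}}j\le S_2+\sum_{x\ge3}N_x\log x\le S_2+S_3\log\frac N{S_3}<71{,}500 .
$$

The number $c=S_1/\alpha$ solves $(e^c-1)/c=N/S_1>28$, so $c>4.9$. The right side of (6) therefore exceeds $77{,}000$. It follows that the unique maximum has $-1<\hat k<0$. No starting value can lead to a local maximum with a finite estimate of the vocabulary.

## 7 Discussion

We showed that neither removing small counts nor inflating the zero count creates a second maximum in the negative binomial likelihood. In particular, an optimizer that increases the zero-truncated profile likelihood toward $k=0$ is reflecting a property of the data, which (6) identifies in advance.

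The proof treats the data and the model separately. Lemma 2 bounds the curvature contributed by the data, and Jensen's inequality handles the mixture (2). For this reason Theorem 1 also applies to negative binomial distributions reweighted by any moment sequence $\mathrm E\,U^y$ on $[0,1]$.

Our results concern samples with common parameters. They make no claim about regression models or unequal exposures. We also leave open the corresponding question for the zero-truncated beta-binomial distribution.

## Supplementary proofs

### S1 Proof of Lemma 2

For an integer $y\ge0$ put $u_y=\sum_{j<y}z_j$ and $v_y=\sum_{j<y}z_j^2$. We claim that $u_y\le H(y,v_y)$, with strict inequality for $y\ge2$. The numbers $u$, $m$ and $v$ are the sample averages of $u_Y$, $Y$ and $v_Y$. Since $\tau_1>0$ means that some observation has $Y\ge2$, the lemma follows from the claim and the concavity of $H$.

Equality holds for $y=0$ and $y=1$. Fix $y\ge1$, and write $z=z_y$ and $q=v_{y+1}/(y+1)<1$. The identity $z_jz_{j+1}=a(z_j-z_{j+1})$ gives

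$$
z_0z_1+\cdots+z_{y-1}z_y+z_yz_0=a(1-z)+z=(y+1)z .
$$

By the Cauchy–Schwarz inequality the left side is strictly less than $v_{y+1}$. Thus $z<q$.

At the point $(y+1,v_{y+1})$, the two partial derivatives of $H$ are $Aq^2$ and $B$, where

$$
A=\int_0^1\frac{(1-\xi)\,d\xi}{(q+(1-q)\xi)^2},\qquad B=\int_0^1\frac{\xi\,d\xi}{(q+(1-q)\xi)^2}.
$$

Here $A+B=1/q$, and $A\ge B>0$ because the denominator increases with $\xi$. By concavity,

$$
\begin{aligned}
H(y+1,v_{y+1})-H(y,v_y)-z&\ge Aq^2+Bz^2-(A+B)qz\\
&=(q-z)(Aq-Bz)>0 .
\end{aligned}
$$

Since $u_{y+1}-u_y=z$, the claim follows by induction. ∎

### S2 Proof of Theorem 2

*The profile score.* For fixed $a$, the function $\ell$ is strictly concave in $\log p$, and the model mean of $Y$ increases from $0$ with $p$.

The weights $(a)_y/(r+1)_y$ have order $y^{a-r-1}$. So as $p\uparrow1$ the mean tends to infinity when $a\ge r-1$. When $a<r-1$, it tends to $a/(r-1-a)$ by (2). Put

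$$
a_0=\max\left\{0,\ \frac{m(r-1)}{m+1}\right\}.
$$

For $a>a_0$, the maximizer $p(a)<1$ is the smooth solution of $m=a\langle W\rangle$. For $0<a\le a_0$, it is $p(a)=1$. Note that $a_0<r-1$ whenever $a_0>0$.

By dominated convergence, the model mean and $\langle\Lambda\rangle$ are continuous up to $p=1$ when $a<r-1$. Hence $p(a)$ is continuous, and the profile has the continuous derivative

$$
\sigma(a)=\sum_{j\ge0}\frac{\tau_j}{a+j}-\langle\Lambda\rangle\big|_{p=p(a)} . \tag{7}
$$

The second term depends on the data only through $m$.

*Single crossing.* We claim that, for every sample,

$$
\text{there are no } a_1<a_2 \text{ with } \sigma(a_1)\le0\le\sigma(a_2). \tag{8}
$$

At a zero $a>a_0$ of $\sigma$, the point $(a,p(a))$ is stationary. There $\sigma'(a)=\ell_{aa}-\ell_{a\theta}^2/\ell_{\theta\theta}$, which is negative by Theorem 1. So $\sigma$ has at most one zero in $(a_0,\infty)$, where it passes from positive to negative. This proves (8) when $a_1>a_0$.

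For $0<a\le a_0$ we have $Z(a,1)=r/(r-a)$, so $\langle\Lambda\rangle=1/(r-a)$ and $\sigma$ is strictly decreasing. This proves (8) when $a_2\le a_0$.

Suppose finally that (8) fails with $a_1\le a_0<a_2$. By the two previous cases, $\sigma(a_0)\le0$ and $\sigma(a_3)>0$ for any fixed $a_3\in(a_0,a_2)$. Move a small weight from an observed value $y\ge1$ equally to $y-1$ and $y+1$. This preserves $m$ and strictly lowers $\sigma$, since $\sum_{j<y}(a+j)^{-1}$ is strictly concave in $y$. The new score is negative just to the right of $a_0$ and still positive at $a_3$. This contradicts the first case.

*The lower end.* As $a\downarrow0$, the fitted probability of $Y\ge1$ tends to zero. For $r\ge1$ it is at most $1-1/Z(a,1)=a/r$, and for $r=0$ it equals $1-(1+m/a)^{-a}$. Since $m>0$, the profile tends to $-\infty$. Thus $\sigma$ is positive somewhere.

*The upper end.* Put $\varepsilon=1/a$ and $\lambda=ap$. Then

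$$
\ell=\sum_{j\ge0}\tau_j\log(1+j\varepsilon)+m\log\lambda-\log\mathrm E\,(1-\varepsilon\lambda U)^{-1/\varepsilon}.
$$

This expression is analytic near $(\varepsilon,\lambda)=(0,\hat\lambda)$, and at $\varepsilon=0$ it is the truncated Poisson log-likelihood. By the implicit function theorem, the profile extends smoothly to $\varepsilon=0$, with the stated limiting value.

Its $\varepsilon$-derivative there is the sample mean of $Y(Y-1)/2$ minus the mean under the Poisson fit. That is,

$$
\frac{d\ell^*}{d\varepsilon}\bigg|_{\varepsilon=0}=\frac{D}{2S_r}. \tag{9}
$$

If $D>0$, then $\sigma(a)<0$ for large $a$. By (8), $\sigma$ has exactly one zero, and is positive before it and negative after it. This gives (ii).

If $D<0$, then $\sigma(a)>0$ for large $a$, and by (8) for all $a$.

If $D=0$, mix the sample with a small multiple of the distribution on $\{\lfloor m\rfloor,\lfloor m\rfloor+1\}$ that has mean $m$. This distribution uniquely minimizes the variance among integer distributions with mean $m$, so the mixture has $D<0$. Letting the multiple tend to zero in (7) gives $\sigma\ge0$ everywhere. A zero would violate (8), so $\sigma>0$. This gives (i). ∎

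### S3 Proof of Lemma 3

Let $r\in\{0,1\}$. If $r=1$ and $S_2=0$, the truncated likelihood has a negative $\mu$-derivative everywhere, so it has no critical point.

Otherwise Theorem 2 applies. The change of variables

$$
\varepsilon=\frac{\phi}{1+r\phi},\qquad\lambda=\frac{\mu(1+r\phi)}{1+\mu\phi}
$$

is smooth and nonsingular up to $\phi=0$. By (9), a critical point with $\phi=0$ exists exactly when $D\le0$, and it is the Poisson fit. A critical point with $\phi>0$ exists exactly when $D>0$ and $\hat k>0$, and it is the maximum in Theorem 2(ii). These cases are exclusive, and each gives the global maximum. For $r=0$ one of them always occurs.

Now fix $x\ge1$. We have $f(x;\eta)\le\mu$ and $f(x;\eta)\le(k)_x/x!$. These bounds handle $\mu\to0$ and $\phi\to\infty$. If $\phi\le C$, then

$$
f(x;\eta)\le e^x\,\mathrm E\,e^{-X}\le e^x\bigl(1+C\mu(1-e^{-1})\bigr)^{-1/C},
$$

which tends to zero as $\mu\to\infty$. ∎

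### S4 Proof of Proposition 1

By (8), the maximum over $0<k\le\infty$ is attained exactly when the score at $k=0$ is positive. Otherwise the score is negative for all $k>0$.

At $k=0$ we have $a=r=1$. The reweighted density of $U$ is proportional to $(1-pU)^{-1}$ on $[0,1]$, so $\Lambda$ is uniform on $[0,c]$, where $c=-\log(1-p)$. The equation $m=\langle W\rangle$ becomes $N/S_1=(e^c-1)/c$, whose solution is $c=S_1/\alpha$. By (7),

$$
S_1\,\sigma(1)=\sum_{j\ge1}\frac{S_{j+1}}{j}-\frac{S_1c}{2},
$$

which gives (6). As $k\downarrow0$, the maximizing $p$ tends to $1-e^{-c}<1$, and hence $1-(1-p)^k\to0$. ∎

### S5 Proof of Proposition 2

Put $d=T-r$ and $R=T-X$. Let $\mathrm E$ refer to the Poisson distribution restricted to $\{r,\ldots,T\}$, with a large rational parameter $\lambda$. Then $\Pr(R=j)$ has order $\lambda^{-j}$ for $0\le j\le d$.

Write $\rho=\Pr(R=2)$, $R_2=R(R-1)$ and $R_3=R(R-1)(R-2)$. As $\lambda\to\infty$,

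$$
\mathrm E R_2=2\rho+o(\rho),\qquad \mathrm E R_2^2=4\rho+o(\rho),\qquad \mathrm E R_3=o(\rho).
$$

Define an empirical distribution, with expectation $\hat{\mathrm E}$, by placing mass $\mathrm ER_2/(d(d-1))$ at $R=d$, mass $\mathrm ER-\mathrm ER_2/(d-1)$ at $R=1$, and the remainder at $R=0$. For large $\lambda$ these masses are positive and rational. The first two moments agree with those of the Poisson distribution, and $\hat{\mathrm E}R_3=(d-2)\mathrm ER_2$.

In the coordinates $(\varepsilon,\lambda)$, the model multiplies the Poisson weights by $e^{\psi}$, where $\psi=\sum_{j<Y}\log(1+j\varepsilon)$. At $\varepsilon=0$ we have $\partial_\varepsilon\psi=Y(Y-1)/2$, and $\partial_\varepsilon^2\psi$ is a cubic in $Y$ with leading coefficient $-1/3$.

The profile therefore has first derivative zero at $\varepsilon=0$. Its second derivative there is

$$
\tfrac13\bigl(\hat{\mathrm E}R_3-\mathrm ER_3\bigr)-\tfrac14V,
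$$

where $V\le\mathrm ER_2^2$ is the residual variance of $R_2$ after linear regression on $R$. This quantity is at least

$$
\left(\tfrac23(d-2)-1\right)\rho+o(\rho),
$$

which is positive for $d\ge4$ and large $\lambda$. Hence some small $\varepsilon_1>0$ has a strictly larger profile likelihood than $\varepsilon=0$. For small $\varepsilon_1$ the corresponding parameters satisfy $k>0$ and $p<1$.

Finally, mix the data with a small rational multiple of the distribution on $R\in\{0,1\}$ having the same mean. This lowers the variance, so the profile derivative at $\varepsilon=0$ becomes negative. The strict inequality at $\varepsilon_1$ persists. Clearing denominators gives the required sample. ∎
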